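\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}{Proposition}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}

\title{Petz Reconstruction of the Entanglement Wedge\\ in Code Spaces of Any Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

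\begin{document}
\maketitle

\begin{abstract}
The Petz map is the simplest general recipe for representing a bulk operator on a boundary subregion in AdS/CFT. Chen, Penington and Salton showed that if some decoder has error $\delta$ on a code space of dimension $d$, then the Petz map with maximally mixed reference state has error at most $d\sqrt{8\delta}$. This leaves out code spaces of black hole microstates. We show that the dimension can be eliminated by changing the reference state. There is always a reference state for which a single, untwirled Petz map has worst-case error at most $4\delta+\varepsilon$, where $\varepsilon$ measures how much the boundary region learns about the bulk outside its wedge. For subspace codes we obtain a worst-case Barnum-Knill theorem: the best Petz map is within a factor of two of the best decoder in diamond norm. For a general operator algebra code, with no assumption on $\varepsilon$, the error is at most $\sqrt{8\kappa\delta}$, where $\kappa$ counts only the smaller of the protected and unprotected subsystems. Counterexamples show that the dependence on $\kappa$ cannot be avoided by any reference state, and that the sharp rate for the maximally mixed state is $\sqrt{d\delta}$.
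\end{abstract}

\tableofcontents

\section{Introduction}

In the AdS/CFT correspondence~\cite{maldacena}, a boundary region $A$ encodes a bulk region $a$, its entanglement wedge~\cite{jlms,dhw}. The natural language for this statement is quantum error correction~\cite{adh}. An isometry $J$ embeds a code space of semiclassical bulk states into the CFT, and discarding everything outside $A$ defines a channel $\CN=[J(\cdot)J^\dagger]_A$. To reconstruct the wedge is to find a decoder $\CD$ with $[\CD\circ\CN(\rho)]_a\approx\rho_a$ for every code state $\rho$. A bulk operator $\phi_a$ is then represented on $A$ by $\Phi_A=\CD^\dagger(\phi_a)$.

One would like a formula for $\Phi_A$. Cotler et al.~\cite{cotler} derived one from the approximate equality of bulk and boundary relative entropies. It uses the twirled Petz map~\cite{junge}, and so contains an integral over modular time. Dropping the integral leaves the ordinary Petz map~\cite{petz}, for which
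\begin{equation}\label{eq:recon}
\Phi_A=\CN(\sigma)^{-1/2}\,\big[J\sigma^{1/2}\phi_a\sigma^{1/2}J^\dagger\big]_A\,\CN(\sigma)^{-1/2}.
\end{equation}
Here $\sigma$ is a reference state on the code space. Chen, Penington and Salton~\cite{cps} took $\sigma$ to be the maximally mixed state $\tau$. They proved that if any decoder has trace-norm error $\delta$, then \eqref{eq:recon} has error at most $d\sqrt{8\delta}$, with $d$ the dimension of the code space. They also noted that holographic codes obey the better bound $\sqrt{8d\delta}+\varepsilon$, where $\varepsilon$ measures the failure of complementary recovery. Neither bound is of use once $d\gtrsim1/\delta$. That can happen when the code space contains $e^{O(1/G_N)}$ black hole microstates, a setting in which the Petz map has since become an important tool~\cite{pssy}.

The same obstacle is familiar in quantum information. Barnum and Knill~\cite{bk} showed that the Petz map is nearly optimal \emph{on average}, in any dimension. For the worst-case fidelity of a subspace code, Ng and Mandayam~\cite{ng} proved near-optimality up to a factor of about $d+1$, and later conjectured an extension to subsystem codes~\cite{mandayam}. Cree and Sorce~\cite{cree} gave a dimension-dependent bound in terms of a R\'enyi relative entropy. Most recently, Elimelech, Albert and Barg~\cite{eab} obtained worst-case guarantees for subspace codes that hold uniformly over families of noise channels. These worst-case results for codes all use the reference state $\tau$, and we will see that a dimension factor is then unavoidable. Dimension-free guarantees are known for other decoders. B\'eny and Oreshkov~\cite{bo} constructed one from a saddle point, and Picozzi~\cite{picozzi} showed that, followed by a suitable unitary, it is within a factor of four of optimal in diamond norm.

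In this paper we show that the Petz map itself needs no dimension factor. For a suitable $\sigma$, the reconstruction \eqref{eq:recon} has error at most
\[
4\delta+\varepsilon
\]
on every code state. Both the dimension and the square root in $\sqrt{8d\delta}+\varepsilon$ have disappeared. We also determine, up to constants, how small $\delta$ must be for some Petz map to work when complementary recovery is not assumed.

The strategy is to make the average case coincide with the worst case. The Barnum-Knill theorem controls the error of a Petz map on its own reference state. A fixed-point argument produces a reference state that puts a constant fraction of its weight on the inputs that its own Petz map decodes worst. The worst-case error is then bounded by the average. This is a relative of the minimax argument of Harrow and Winter~\cite{hw} for the pretty good measurement. Their argument yields a mixture over priors, whereas we need a single Petz map, which depends nonlinearly on its prior. The choice of reference state has also been studied for average fidelity~\cite{laut1} and for multi-copy recovery of one unknown state~\cite{laut2}. We know of no earlier worst-case guarantee obtained in this way.

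Section~\ref{sec:setup} sets up the problem and states the results. The upper bounds are proved in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. In Section~\ref{sec:discuss} we return to black holes and describe what remains open.

\section{Large Code Spaces and the Petz Map}\label{sec:setup}

We work with finite-dimensional operator algebra codes, as in~\cite{cotler,cps}. The observables of the wedge form a unital von Neumann algebra $\CM_a$ on the code space $\CH$. In a suitable basis,
\begin{equation}
\CH=\bigoplus_\alpha\CH_\alpha\otimes\CH_{\bar\alpha},\qquad
\CM_a=\bigoplus_\alpha\CB(\CH_\alpha)\otimes1,\qquad
\CM_a'=\bigoplus_\alpha1\otimes\CB(\CH_{\bar\alpha}),
\end{equation}
where $\CM_a'$ is the commutant. Let $P_\alpha$ project onto sector $\alpha$, and let $d_\alpha,d_{\bar\alpha}$ be the dimensions of its two factors. Restriction to the wedge is the channel
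\begin{equation}
\CE(X)=X_a=\bigoplus_\alpha\tr_{\bar\alpha}(P_\alpha XP_\alpha)\otimes\tau_{\bar\alpha}.
\end{equation}
It is self-adjoint, and equals the Haar average of $u^\dagger Xu$ over unitaries $u\in\CM_a'$. For $x,y\in\CM_a$ and $B\in\CM_a'$ it obeys $\CE(xXy)=x\CE(X)y$ and $\CE(BX)=\CE(XB)$.

From now on $\CN$ is an arbitrary channel with input $\CH$. We discard the part of its output space outside the support of $\CN(\tau)$. For every full-rank state $\sigma$, the Petz map
\begin{equation}
\CP_\sigma=\CP_{\sigma,\CN}=\sigma^{1/2}\,\CN^\dagger\big[\CN(\sigma)^{-1/2}(\cdot)\CN(\sigma)^{-1/2}\big]\,\sigma^{1/2}
\end{equation}
is then a channel. We measure the error of a decoder $\CD$ without and with a reference system:
\begin{equation}
\err(\CD)=\max_\rho\big\|[\CD\CN(\rho)]_a-\rho_a\big\|_1\ \le\ \err_\diamond(\CD)=\|\CE\CD\CN-\CE\|_\diamond .
\end{equation}
By duality, $\err(\CD)$ is the largest value of $\|\CN^\dagger\CD^\dagger(x)-x\|$ over Hermitian contractions $x\in\CM_a$, and $\err_\diamond(\CD)$ is the completely bounded norm of $\CN^\dagger\CD^\dagger-\mathrm{id}$ on $\CM_a$. Norms of operators without a subscript are operator norms.

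Two more quantities enter our bounds. The first measures what the output reveals about the bulk outside the wedge:
\begin{equation}
\varepsilon=\max_\rho\|\CN(\rho)-\CN(\rho_a)\|_1\ \le\ \varepsilon_\diamond=\|\CN-\CN\CE\|_\diamond .
\end{equation}
It vanishes for subspace codes, where $\CM_a=\CB(\CH)$. It is small whenever $\CM_a'$ can be reconstructed on the complement of $A$ (Proposition~\ref{prop:comp}). The second depends only on the algebra:
\begin{equation}
\kappa=\sum_\alpha m_\alpha^2,\qquad m_\alpha=\min(d_\alpha,d_{\bar\alpha}).
\end{equation}
It is at most each of $d$, $\dim\CM_a$ and $\dim\CM_a'$. For a subsystem code $\CH_a\otimes\CH_{\bar a}$ it is $\min(d_a,d_{\bar a})^2$.

Call a state \emph{split} if it has full rank and is of the form $\bigoplus_\alpha p_\alpha\,\sigma_\alpha\otimes\sigma_{\bar\alpha}$, with $\sigma_\alpha,\sigma_{\bar\alpha}$ normalized. Such a state has no entanglement across the boundary of the wedge.

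\begin{thm}\label{thm:main}
Suppose that some decoder $\CD'$ has $\err(\CD')\le\delta$, and let $0<\eta<1$.
\begin{enumerate}
\item[(a)] There is a state $\omega\in\CM_a$ such that $\sigma=(1-\eta)\tau+\eta\omega$ satisfies
\[
\err(\CP_\sigma)\le\frac{3\delta}{\eta}+\varepsilon,\qquad
\err_\diamond(\CP_\sigma)\le\frac{3\delta}{\eta}+\varepsilon_\diamond .
\]
\item[(b)] There is a state $\omega$ such that $\sigma=(1-\eta)\tau+\eta\omega$ is split and $\err_\diamond(\CP_\sigma)\le\sqrt{6\kappa\delta/\eta}$.
\item[(c)] The maximally mixed reference state satisfies $\err_\diamond(\CP_\tau)\le\sqrt{6d\delta}$.
\end{enumerate}
\end{thm}

The hypothesis is that of~\cite{cps}, and involves no reference system. Taking $\eta=3/4$ gives the bounds $4\delta+\varepsilon$ and $\sqrt{8\kappa\delta}$ quoted in the abstract. Taking $\eta=\sqrt\delta$ in (a) gives error $3\sqrt\delta+\varepsilon$ with $\|\sigma-\tau\|_1\le2\sqrt\delta$. So if $\delta$ and $\varepsilon$ are non-perturbatively small, a non-perturbatively small change of reference state makes \eqref{eq:recon} accurate in a code space of any size.

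For subspace codes the proof gives more. Write $F(\rho,\CZ)=\sum_k|\tr\rho Z_k|^2$ for the entanglement fidelity of a channel $\CZ$ with Kraus operators $Z_k$.

\begin{cor}[Worst-case Barnum-Knill theorem]\label{cor:bk}
Let $\CM_a=\CB(\CH)$ and $F_*=\max_\CD\min_\rho F(\rho,\CD\CN)$. For every $0<\eta<1$ there is a full-rank state $\sigma$ with
\[
1-\min_\rho F(\rho,\CP_\sigma\CN)\ \le\ \tfrac12\err_\diamond(\CP_\sigma)\ \le\ \frac{1-F_*^2}{\eta}.
\]
In particular, $\inf_\sigma\err_\diamond(\CP_\sigma)\le2\min_\CD\err_\diamond(\CD)$.
\end{cor}

Our second theorem shows that the dimensions remaining in Theorem~\ref{thm:main} have to be there.

\begin{thm}\label{thm:lower}
Let $0<\delta\le1/2$. In each case below there is a channel $\CN$ that has a decoder with $\err\le\delta$ and that satisfies the stated bound.
\begin{enumerate}
\item[(a)] For any algebra $\CM_a\ne\mathbb C1$: $\ \err(\CP_\tau)\ge\frac13\min(1,d\delta)$. The same bound holds for the twirled Petz map with reference state $\tau$.
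\item[(b)] For any $d\ge3$ with $(d-2)\delta\le1$, and a suitable algebra with $\kappa=2$: $\ \err(\CP_\tau)\ge\frac14\sqrt{(d-2)\delta}$.
\item[(c)] For any algebra with all $d_\alpha\ge2$: $\ \err(\CP_\sigma)\ge10^{-4}\min(1,\kappa\delta)$ for \emph{every} full-rank state $\sigma$, split or not.
\end{enumerate}
\end{thm}

Part (a) applies to subspace codes, where $\varepsilon=0$. Thus neither complementary recovery nor twirling can substitute for a change of reference state. Part (b) shows that Theorem~\ref{thm:main}(c) is sharp up to a constant. Part (c), together with Theorem~\ref{thm:main}(b), shows that for each such algebra a good Petz map is guaranteed to exist precisely when $\kappa\delta\ll1$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:upper}

We use the following average-case theorem.

\begin{thm}[Barnum-Knill~\cite{bk}]\label{thm:bk}
Let $\rho=\sum_kp_k\rho_k$ be a mixture of commuting states. For all channels $\CN$ and $\CD$,
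\[
\sum_kp_kF(\rho_k,\CP_{\rho,\CN}\CN)\ \ge\ \Big(\sum_kp_kF(\rho_k,\CD\CN)\Big)^2 .
\]
\end{thm}

A channel preserves $\CM_a$ exactly when its Kraus operators lie in $\CM_a'$. We therefore measure how far the Kraus operators of $\CP_\sigma\CN$ are from $\CM_a'$. Fix a split state $\sigma$, and give operators the inner product $\langle X,Y\rangle_\sigma=\tr(\sigma X^\dagger Y)$. The map
\begin{equation}\label{eq:Pi}
\Pi_\sigma(X)=\bigoplus_\alpha1\otimes\tr_\alpha\big[(\sigma_\alpha\otimes1)P_\alpha XP_\alpha\big]
\end{equation}
satisfies $\langle B,X\rangle_\sigma=\langle B,\Pi_\sigma X\rangle_\sigma$ for all $B\in\CM_a'$, so it is the orthogonal projection onto $\CM_a'$.

Fix Kraus operators $N_j$ for $\CN$. The channel $\CZ=\CP_\sigma\CN$ has Kraus operators
\begin{equation}\label{eq:kraus}
Z_{ij}=\sigma^{1/2}Y_{ij},\qquad Y_{ij}=N_i^\dagger\,\CN(\sigma)^{-1/2}N_j=Y_{ji}^\dagger .
\end{equation}
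Writing $k$ for the pair $ij$, we define the \emph{error operator}
\begin{equation}
E_\sigma=\sum_kL_k^\dagger L_k\ge0,\qquad L_k=Z_k-B_k,\qquad B_k=\Pi_\sigma(Z_k).
\end{equation}
It depends continuously on $\sigma$. We bound its average first, then its norm, and finally the reconstruction error.

\begin{prop}\label{prop:avg}
Every split state satisfies $\tr(\sigma E_\sigma)\le\frac32\delta$. If $\CM_a=\CB(\CH)$, then also $\tr(\sigma E_\sigma)\le1-F_*^2$.
\end{prop}

\begin{proof}
For a channel $\CZ$ on $\CH$ with Kraus operators $Z_k$, put $f(\CZ)=\sum_k\|\Pi_\sigma Z_k\|_\sigma^2$. Since $\sum_k\|Z_k\|_\sigma^2=1$, orthogonality gives $\tr(\sigma E_\sigma)=1-f(\CP_\sigma\CN)$.

Introduce channels between $\CH'=\bigoplus_\alpha\CH_\alpha$ and $\CH$,
\[
\iota(X)=\bigoplus_\alpha X_{\alpha\alpha}\otimes\sigma_{\bar\alpha},\qquad
r(Y)=\bigoplus_\alpha\tr_{\bar\alpha}(P_\alpha YP_\alpha),
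\]
where $X_{\alpha\alpha}$ is the diagonal block. Write $\sigma_{\bar\alpha}=\sum_jt_j\proj j$. The Kraus operators of $r\CZ\iota$ that map $\CH_\alpha$ to itself are $\sqrt{t_j}\bra iP_\alpha Z_kP_\alpha\ket j$. Comparing with \eqref{eq:Pi},
\[
f(\CZ)=\sum_\alpha p_\alpha F(\sigma_\alpha,r\CZ\iota).
\]
Let $\sigma'=\bigoplus_\alpha p_\alpha\sigma_\alpha$. Then $\iota(\sigma')=\sigma$ and $\sigma'^{1/2}\iota^\dagger(Y)\sigma'^{1/2}=r(\sigma^{1/2}Y\sigma^{1/2})$, so $\CP_{\sigma',\CN\iota}=r\CP_\sigma$. The states $\sigma_\alpha$ have orthogonal supports in $\CH'$. Theorem~\ref{thm:bk}, applied to $\CN\iota$ and $r\CD$, therefore gives
\begin{equation}\label{eq:fsq}
f(\CP_\sigma\CN)\ge f(\CD\CN)^2\qquad\text{for every decoder }\CD.
\end{equation}
When $\CM_a=\CB(\CH)$ we have $f(\CZ)=F(\sigma,\CZ)$, and the second claim follows.

For the first claim we bound $f(\CD'\CN)$ by the phase-averaging argument of Knill and Laflamme~\cite{kl}. Let $\CY=r\CD'\CN\iota$. By hypothesis, $\bra\psi\CY(\proj\psi)\ket\psi\ge1-\delta/2$ for every unit vector $\psi\in\CH_\alpha$. Write $\sigma_\alpha=\sum_i\lambda_i\proj i$, with $\lambda_1$ largest. Averaging over $\ket\psi=\sum_i\sqrt{\lambda_i}e^{\mathrm i\theta_i}\ket i$ with independent uniform phases gives
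\[
1-\frac\delta2\ \le\ F(\sigma_\alpha,\CY)+\sum_{i\ne j}\lambda_i\lambda_j\bra j\CY(\proj i)\ket j
\ \le\ F(\sigma_\alpha,\CY)+\frac\delta2\sum_i\lambda_i\max_{j\ne i}\lambda_j .
\]
The last sum is at most $2\lambda_1(1-\lambda_1)\le\frac12$. Hence $f(\CD'\CN)\ge1-\frac34\delta$, and \eqref{eq:fsq} together with $1-f^2\le2(1-f)$ completes the proof.
\end{proof}

The next proposition selects the reference state.

\begin{prop}\label{prop:fixed}
Let $\CC\subseteq\CB(\CH)$ be a unital $*$-subalgebra whose full-rank states are all split, and let $\CE_\CC$ be the restriction onto $\CC$. There is a state $\omega\in\CC$ such that $\sigma=(1-\eta)\tau+\eta\omega$ commutes with $\CE_\CC(E_\sigma)$ and
\[
\|\CE_\CC(E_\sigma)\|\le\eta^{-1}\tr(\sigma E_\sigma).
\]
\end{prop}

\begin{proof}
We use the standard reduction of a variational inequality to Brouwer's theorem~\cite{hs}. The set $K$ of density matrices in $\CC$ is compact and convex. Let $\pi_K$ be the nearest-point projection onto $K$ in Hilbert-Schmidt norm. For $\omega\in K$, the state $\sigma(\omega)=(1-\eta)\tau+\eta\omega$ is split, so
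\[
\omega\longmapsto\pi_K\big(\omega+E_{\sigma(\omega)}\big)
\]
is a continuous map from $K$ to itself. Let $\omega$ be a fixed point and $\sigma=\sigma(\omega)$. Since $\omega$ is the point of $K$ nearest to $\omega+E_\sigma$, we have $\tr[(\rho-\omega)E_\sigma]\le0$ for all $\rho\in K$. Therefore
\[
\tr[\omega\,\CE_\CC(E_\sigma)]=\max_{\rho\in K}\tr[\rho\,\CE_\CC(E_\sigma)]=\|\CE_\CC(E_\sigma)\|.
\]
Thus $\omega$ is supported in the top eigenspace of $\CE_\CC(E_\sigma)$, and both $\omega$ and $\sigma$ commute with this operator. Finally $E_\sigma\ge0$ gives $\eta\tr(\omega E_\sigma)\le\tr(\sigma E_\sigma)$.
\end{proof}

We now convert bounds on $E_\sigma$ into bounds on the error. The second part below is where the square root is removed.

\begin{prop}\label{prop:convert}
Let $\sigma$ be split and $\CZ=\CP_\sigma\CN$.
\begin{enumerate}
\item[(i)] $\err_\diamond(\CP_\sigma)\le2\|E_\sigma\|^{1/2}$.
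\item[(ii)] If $\sigma\in\CM_a$ and $\sigma$ commutes with $\CE(E_\sigma)$, then $\CE\CZ^\dagger-\mathrm{id}$ has completely bounded norm at most $2\|\CE(E_\sigma)\|$ on $\CM_a$.
\end{enumerate}
\end{prop}

\begin{proof}
Any $x\in\CM_a$ commutes with every $B_k$, so
\[
\CZ^\dagger(x)-x=\sum_kZ_k^\dagger[x,Z_k]=\sum_kZ_k^\dagger(xL_k-L_kx).
\]
The column of operators $(Z_k)$ is an isometry, and the column $(L_k)$ has norm $\|E_\sigma\|^{1/2}$. The right side thus has norm at most $2\|E_\sigma\|^{1/2}\|x\|$. The same holds with a reference system attached, which proves (i).

For (ii), put $T=\sum_kB_k^\dagger Z_k$ and $G=\sum_kB_k^\dagger B_k\in\CM_a'$. Then
\[
E_\sigma=1-T-T^\dagger+G,\qquad \sum_kL_k^\dagger xL_k=\CZ^\dagger(x)-xT-T^\dagger x+xG .
\]
Combining these,
\begin{equation}\label{eq:centered}
\CZ^\dagger(x)-x=\sum_kL_k^\dagger xL_k-\tfrac12\{E_\sigma,x\}+\tfrac12[x,T-T^\dagger].
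\end{equation}
For subspace codes, Picozzi~\cite{picozzi} used this centering of Kraus operators and cancelled the last term by appending a unitary to the decoder. We show that in our situation $\CE(T)$ is Hermitian, so that the last term vanishes by itself after applying $\CE$.

Because $\sigma\in\CM_a$, each $\sigma_{\bar\alpha}$ is maximally mixed. Equations \eqref{eq:Pi} and \eqref{eq:kraus} give
\[
B_{ij}=\bigoplus_\alpha\sqrt{p_\alpha/d_{\bar\alpha}}\ \ 1\otimes\tr_\alpha\big[(\sigma_\alpha^{3/2}\otimes1)P_\alpha Y_{ij}P_\alpha\big],
\]
so $B_{ij}^\dagger=B_{ji}$. Also $\sigma^{1/2}$ commutes with $B_{ji}$ and passes through $\CE$. Hence
\[
\CE(T)=\sigma^{1/2}Y,\qquad Y=\CE\Big(\sum_{ij}B_{ji}Y_{ij}\Big).
\]
The operator $Y$ is Hermitian, since $Y^\dagger=\CE(\sum_{ij}Y_{ji}B_{ij})=\CE(\sum_{ij}B_{ij}Y_{ji})=Y$. It follows that
\[
\CE(E_\sigma)=1+\CE(G)-\{\sigma^{1/2},Y\}.
\]
Now $\CE(G)$ lies in the center of $\CM_a$, and $\sigma$ commutes with the left side by assumption. Therefore
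\[
0=\big[\sigma^{1/2},\{\sigma^{1/2},Y\}\big]=[\sigma,Y],
\]
and $\CE(T)=\sigma^{1/2}Y$ is Hermitian. Applying $\CE$ to \eqref{eq:centered} leaves
\[
\CE\CZ^\dagger(x)-x=\CE\Big(\sum_kL_k^\dagger xL_k\Big)-\tfrac12\{\CE(E_\sigma),x\}.
\]
The first term is a completely positive map that sends $1$ to $\CE(E_\sigma)$. Each of the two terms therefore has completely bounded norm at most $\|\CE(E_\sigma)\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) Apply Proposition~\ref{prop:fixed} with $\CC=\CM_a$. By Proposition~\ref{prop:avg}, $\|\CE(E_\sigma)\|\le3\delta/(2\eta)$. Write
\[
\CZ^\dagger-\mathrm{id}=(\CE\CZ^\dagger-\mathrm{id})+(\CN^\dagger-\CE\CN^\dagger)\CP_\sigma^\dagger .
\]
The first term has completely bounded norm at most $3\delta/\eta$, by Proposition~\ref{prop:convert}(ii). Since $\CP_\sigma^\dagger$ is unital and completely positive, the second has norm at most $\varepsilon$ on Hermitian contractions, and completely bounded norm at most $\varepsilon_\diamond$.

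(b) Let $\CC=\bigoplus_\alpha\CC_\alpha$, where $\CC_\alpha$ is the full algebra of the \emph{larger} of the two factors in sector $\alpha$. Its full-rank states are split. Every $E\ge0$ obeys the Pimsner-Popa type inequality~\cite{pp}
\begin{equation}\label{eq:pp}
E\ \le\ \sum_\alpha\frac{\kappa}{m_\alpha^2}P_\alpha EP_\alpha\ \le\ \kappa\,\CE_\CC(E).
\end{equation}
The first step is Cauchy-Schwarz applied to $\|E^{1/2}v\|\le\sum_\alpha\|E^{1/2}P_\alpha v\|$, using $\sum_\alpha m_\alpha^2/\kappa=1$. For the second, note that within sector $\alpha$ the map $\CE_\CC$ averages over conjugation by the $m_\alpha^2$ generalized Pauli operators of the smaller factor, one of which is the identity. Propositions~\ref{prop:avg} and~\ref{prop:fixed} with \eqref{eq:pp} give $\|E_\sigma\|\le3\kappa\delta/(2\eta)$. Proposition~\ref{prop:convert}(i) finishes the proof.

(c) We have $\|E_\tau\|\le\tr E_\tau\le\frac32d\delta$, and Proposition~\ref{prop:convert}(i) applies again.
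\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bk}]
Here $\CE$ is the identity. Repeating the proof of (a) with the second bound of Proposition~\ref{prop:avg} gives $\err_\diamond(\CP_\sigma)\le2(1-F_*^2)/\eta$. Testing the output against the purified input shows that $1-F(\rho,\CD\CN)\le\frac12\err_\diamond(\CD)$ for all $\rho$ and $\CD$. This gives the remaining inequality, and also $1-F_*^2\le2(1-F_*)\le\min_\CD\err_\diamond(\CD)$. Now let $\eta\to1$.
\end{proof}

For completeness we relate $\varepsilon_\diamond$ to reconstruction on the complementary region. This is a form of the information-disturbance tradeoff~\cite{ksw}.

\begin{prop}\label{prop:comp}
Let $\CN=[J(\cdot)J^\dagger]_A$, where $\CM_A$ is the algebra of the region $A$. Suppose that a unital completely positive map $\bar\CD^\dagger:\CM_a'\to\CM_A'$ satisfies $\|J^\dagger\bar\CD^\dagger(x)J-x\|\le\bar\delta\|x\|$ for Hermitian $x$. Then $\varepsilon_\diamond\le4\sqrt{\bar\delta}$.
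\end{prop}

\begin{proof}
For a unitary $u\in\CM_a'$, the contraction $U=\bar\CD^\dagger(u)$ obeys $\|J^\dagger UJ-u\|\le2\bar\delta$. Hence
\[
(UJ-Ju)^\dagger(UJ-Ju)\le2-2\re(u^\dagger J^\dagger UJ)\le4\bar\delta,
\]
and likewise for $U^\dagger$ and $u^\dagger$. Any contraction $O$ acting on $A$ and a reference system commutes with $U$. So
\[
[J^\dagger OJ,u]=J^\dagger O(Ju-UJ)+(J^\dagger U-uJ^\dagger)OJ
\]
has norm at most $4\sqrt{\bar\delta}$. Averaging $u^\dagger J^\dagger OJu$ over $u$ gives the claim.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

All three examples exploit one weakness of the Petz map. If a rare error from many inputs piles up on one output, the Petz map attributes that output to the error, even when it was produced faithfully.

\subsection{The maximally mixed reference state}

For (a), choose a sector with $d_{\bar\alpha}\le d/2$, which exists because $\CM_a\neq\mathbb C1$. Choose a product vector $\ket0$ in it, and let
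\[
\CN(\rho)=(1-q)\rho+q\tr(\rho)\proj0,\qquad q=\delta/2 .
\]
The identity decoder has error at most $\delta$. The vector $\ket0$ is an eigenvector of $\CN(\tau)$ with eigenvalue $(1-q)/d+q$, so
\begin{equation}\label{eq:pileup}
\CP_\tau\CN(\proj0)=(1-w)\proj0+w\tau,\qquad w=\frac{qd}{1-q+qd}\ge\frac{d\delta}{2+d\delta}.
\end{equation}
The error on this input is $2w(1-d_{\bar\alpha}/d)\ge w\ge\frac13\min(1,d\delta)$. Twirling conjugates the input of the Petz map by $\CN(\tau)^{\mathrm it}$ and its output by $\tau^{-\mathrm it}$, and then averages over $t$. Neither conjugation affects \eqref{eq:pileup}.

For (b), let $n=d-2$. Take a basis $\ket0,\ket1,\ket{e_1},\dots,\ket{e_n}$ of $\CH$, and let $\CM_a$ be generated by $\phi=2\proj1-1$. The output space has basis $\ket0,\ket1,\ket g$. Put $\ket v=\cos\theta\ket0+\sin\theta\ket1$, with $\sin^2\theta=n\delta/2\le\frac12$. Let $\CN$ have Kraus operators
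\[
\proj0+\proj1,\qquad n^{-1/2}\ket v\bra{e_i},\qquad(1-1/n)^{1/2}\ket g\bra{e_i}\qquad(1\le i\le n).
\]
The decoder that tests whether the output is $\ket1$ has error $2\sin^2\theta/n=\delta$. On the span of $\ket0$ and $\ket1$ we have $\CN(1)=1+\proj v$, whose inverse square root is $1-c\proj v$ with $c=1-1/\sqrt2$. Hence $\CP_\tau^\dagger(\proj1)=\proj z$, where $\ket z=\ket1-c\sin\theta\ket v$. Since $\bra0\phi\ket1=0$,
\[
\err(\CP_\tau)\ge\big|\bra0\CN^\dagger\CP_\tau^\dagger(\phi)\ket1\big|
=2c\sin\theta\cos\theta\,(1-c\sin^2\theta)\ge\frac{\sqrt2}4\sin\theta=\frac14\sqrt{n\delta}.
\]

\subsection{Arbitrary reference states}

For (c), we make the rare error produce an entangled state $\Omega$. To cope with it, $\sigma$ must give $\Omega$ a large weight. Two further branches of the channel forbid this.

Let $Q_\alpha$ project onto the first $m_\alpha$ basis vectors of $\CH_{\bar\alpha}$, and define
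\[
\ket\Omega=\frac1{\sqrt\kappa}\sum_\alpha\sqrt{m_\alpha}\sum_{i=1}^{m_\alpha}\ket i_\alpha\ket i_{\bar\alpha},\qquad
\CF(\rho)=\bigoplus_\alpha\tr_{\bar\alpha}(P_\alpha\rho P_\alpha)\otimes\frac{Q_\alpha}{m_\alpha}.
\]
The Kraus operators of $\CF$ lie in $\CM_a'$. They are $F_j=m_\alpha^{-1/2}\,1_\alpha\otimes\ket i\bra l$, where $j=(\alpha,i,l)$ with $i\le m_\alpha$ and $l\le d_{\bar\alpha}$. Let $\CN$ apply one of
\[
\CN_1=\CF,\qquad\CN_2=\tfrac12(\mathrm{id}+\CF),\qquad\CN_3(\rho)=(1-\delta)\rho+\delta\tr(\rho)\proj\Omega,
\]
each with probability $\frac13$, and record the choice in a classical flag. Discarding the flag is a decoder with error at most $2\delta/3$.

Fix a full-rank $\sigma$ and put $\gamma=\err(\CP_\sigma)$. We may assume that $\gamma\le10^{-4}$. Because of the flag,
\[
\CZ=\CP_\sigma\CN=\tfrac13\sum_{b=1}^3\CZ_b,\qquad \CZ_b=\CP_{\sigma,\CN_b}\CN_b .
\]
For a unitary $u\in\CM_a$ we have $\|\CZ^\dagger(u)-u\|\le2\gamma$. Writing $|X|^2=X^\dagger X$, the Kraus operators of $\CZ$ therefore obey $\sum_k|[u,Z_k]|^2=2-2\re(u^\dagger\CZ^\dagger(u))\le4\gamma$. Every term is positive, so
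\begin{equation}\label{eq:branch}
\sum_k|[u,Z_k]|^2\le12\gamma\quad\text{for any subset of the Kraus operators of any }\CZ_b .
\end{equation}

\paragraph{Step 1: an operator close to the commutant.}
Put $\mu=\CF(\sigma)=\bigoplus_\alpha s_\alpha\otimes Q_\alpha/m_\alpha$ and $\nu=\sigma+\mu$. Inverses of $\mu$ are taken on its support. The Petz map of $\CN_1$ has Kraus operators
\[
R_j=\sigma^{1/2}F_j^\dagger\mu^{-1/2}=\sigma^{1/2}\big(s_\alpha^{-1/2}\otimes\ket l\bra i\big).
\]
Those of $\CZ_1$ are $R_jF_{j'}$, and $u$ commutes with $F_{j'}$. Thus \eqref{eq:branch} gives $\CF^\dagger(\sum_j|[u,R_j]|^2)\le12\gamma$. The index $i$ enters $R_j$ only through the final bra, so $\sum_j|[u,R_j]|^2$ has the form $\bigoplus_\alpha X_\alpha\otimes Q_\alpha$. The map $\CF^\dagger$ sends this to $\bigoplus_\alpha X_\alpha\otimes1$, which has the same norm. Hence $\sum_j|[u,R_j]|^2\le12\gamma$.

The Kraus operators of $\CZ_2$ include $S_j/\sqrt2$, where $S_j=\sigma^{1/2}F_j^\dagger\nu^{-1/2}$. Hence $\sum_j|[u,S_j]|^2\le24\gamma$. The columns $(R_j)$ and $(S_j)$ are contractions, and
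\[
W:=\sum_jR_j^\dagger S_j=\mu^{1/2}\nu^{-1/2}.
\]
The Leibniz rule, with the bound on $R_j$ applied to $u^\dagger$, gives $\|[u,W]\|\le\sqrt{12\gamma}+\sqrt{24\gamma}\le9\sqrt\gamma$. Averaging $u^\dagger Wu$ over the unitaries of $\CM_a$ shows that $W$ is within $9\sqrt\gamma$ of an element of $\CM_a'$.

\paragraph{Step 2: $\sigma$ gives little weight to $\Omega$.}
Let $\mu_\alpha=P_\alpha\mu$ and $p_\alpha=\tr\mu_\alpha=\tr P_\alpha\sigma$. Two applications of Cauchy-Schwarz give
\[
p_\alpha^2\le\tr(\mu_\alpha^{3/2}\nu^{-1/2})\,\tr(\mu_\alpha^{1/2}\nu^{1/2}),\qquad
\tr(\mu_\alpha^{1/2}\nu^{1/2})\le\sqrt{p_\alpha\tr(P_\alpha\nu)}=\sqrt2\,p_\alpha .
\]
Therefore $\tr(\mu_\alpha W)=\tr(\mu_\alpha^{3/2}\nu^{-1/2})\ge p_\alpha/\sqrt2$. The state $\zeta=\sum_\alpha(m_\alpha^2/\kappa)\,\mu_\alpha/p_\alpha$ thus has $\tr(\zeta W)\ge1/\sqrt2$. It has the same expectation values as $\Omega$ on $\CM_a'$, so Step 1 implies
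\[
|\bra\Omega W\ket\Omega|\ge\frac1{\sqrt2}-18\sqrt\gamma>\frac12 .
\]
On the other hand $\bra\Omega\mu\ket\Omega\le\kappa^{-1}\sum_\alpha\tr s_\alpha=1/\kappa$, and $\nu^{-1}\le\sigma^{-1}$. Hence
\[
|\bra\Omega W\ket\Omega|^2\le\bra\Omega\mu\ket\Omega\,\bra\Omega\nu^{-1}\ket\Omega\le\frac s\kappa,\qquad s:=\bra\Omega\sigma^{-1}\ket\Omega .
\]
We conclude that $s\ge\kappa/4$.

\paragraph{Step 3: the rare error.}
Let $\ket\chi=\sqrt\delta\,\CN_3(\sigma)^{-1/2}\ket\Omega$. Since $\CN_3(\sigma)\le\sigma+\delta\proj\Omega$, the Sherman-Morrison formula gives
\[
\|\chi\|^2\ge\frac{\delta s}{1+\delta s}\ge\frac18\min(1,\kappa\delta).
\]
The Kraus operators of $\CZ_3$ include $\sqrt{1-\delta}\,\sigma^{1/2}\ket x\bra\chi$, with $\ket x$ running over a basis of $\CH$. There is a unitary $u\in\CM_a$ with $\bra\chi u\ket\chi=0$: in each sector, cyclically permute an eigenbasis of the reduced state of $P_\alpha\chi$ on $\CH_\alpha$. This is where we use $d_\alpha\ge2$. Evaluating \eqref{eq:branch} for these Kraus operators in the state $\chi/\|\chi\|$ gives
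\[
12\gamma\ge(1-\delta)\|\chi\|^2\ge\frac1{16}\min(1,\kappa\delta).
\]
So either $\gamma>10^{-4}$ or $\gamma\ge\min(1,\kappa\delta)/192$, which proves (c). \qed

\section{Discussion}\label{sec:discuss}

We have shown that the size of the code space is no obstacle to Petz reconstruction. Suppose $A$ can reconstruct its wedge with error $\delta$, and the complementary region can reconstruct the rest of the bulk with error $\bar\delta$. Then a single Petz map has error at most $4\delta+4\sqrt{\bar\delta}$ on all code states, including those entangled with an external system. No assumption that the states are generic is needed, and errors that are only perturbatively small are enough. The smallness of $\delta$ and $\bar\delta$ is the gravitational input, which we have assumed and not derived.

In large black hole code spaces the wedge can depend on the state, and complementary recovery can fail~\cite{hp}. There is then a bulk region $b$ that neither $A$ nor its complement can reconstruct for all states at once. Suppose that $\CH=\CH_a\otimes\CH_b\otimes\CH_{\bar a}$, with $a$ and $\bar a$ reconstructible on the two sides. Proposition~\ref{prop:comp}, applied to the algebra of $ab$, puts $\CN$ within $4\sqrt{\bar\delta}$ of $\CN(\tr_{\bar a}(\cdot)\otimes\tau_{\bar a})$. Theorem~\ref{thm:main}(b), applied to $\CN(\cdot\otimes\tau_{\bar a})$, then gives a reference state $\sigma_{ab}\otimes\tau_{\bar a}$ with error at most
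\[
\min(d_a,d_b)\sqrt{8\delta}+4\sqrt{\bar\delta}.
\]
Thus a few bulk qubits can be reconstructed however large a black hole the code space contains. When both $a$ and $b$ are large, Theorem~\ref{thm:lower}(c) shows that a guarantee would need further input from gravity. Our counterexamples are abstract channels, and we do not claim that they arise in AdS/CFT.

The results also bear on the conjecture of Mandayam and Ng~\cite{mandayam} that $\CP_\tau$ is nearly optimal for all subsystem codes. In the cases they prove, the loss depends only on the dimension of the protected subsystem. In that form the conjecture is false. With $d_a=2$ and $d_{\bar a}\to\infty$, the product input in \eqref{eq:pileup} has fidelity loss $w/2\to\frac12$, while the identity decoder loses at most $q$ on any pure product input. Theorem~\ref{thm:main}(b) restores a bound that depends only on $d_a$, once the reference state on the other subsystem is chosen correctly.

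The main limitation is that our reference state comes from Brouwer's theorem. It depends only on $\CN$, $\CM_a$ and $\eta$, and not on the unknown decoder $\CD'$. Any candidate can be certified by computing $E_\sigma$ and applying Proposition~\ref{prop:convert}. However, we have no efficient algorithm for finding it, and no bulk description of it. The proof says only that the extra weight $\omega$ sits on the states that are hardest to reconstruct. It would be interesting to identify those states in a model of black hole evaporation where the Petz map can be computed, such as that of~\cite{pssy}.

\begin{thebibliography}{99}
\bibitem{maldacena} J.~Maldacena, The large $N$ limit of superconformal field theories and supergravity, arXiv:hep-th/9711200.
\bibitem{jlms} D.~Jafferis, A.~Lewkowycz, J.~Maldacena and S.~J.~Suh, Relative entropy equals bulk relative entropy, arXiv:1512.06431.
\bibitem{dhw} X.~Dong, D.~Harlow and A.~Wall, Reconstruction of bulk operators within the entanglement wedge in gauge-gravity duality, arXiv:1601.05416.
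\bibitem{adh} A.~Almheiri, X.~Dong and D.~Harlow, Bulk locality and quantum error correction in AdS/CFT, arXiv:1411.7041.
\bibitem{cotler} J.~Cotler, P.~Hayden, G.~Penington, G.~Salton, B.~Swingle and M.~Walter, Entanglement wedge reconstruction via universal recovery channels, arXiv:1704.05839.
\bibitem{junge} M.~Junge, R.~Renner, D.~Sutter, M.~Wilde and A.~Winter, Universal recovery maps and approximate sufficiency of quantum relative entropy, arXiv:1509.07127.
\bibitem{petz} D.~Petz, Sufficiency of channels over von Neumann algebras, Quart.\ J.\ Math.\ 39, 97 (1988).
\bibitem{cps} C.-F.~Chen, G.~Penington and G.~Salton, Entanglement wedge reconstruction using the Petz map, arXiv:1902.02844.
\bibitem{pssy} G.~Penington, S.~Shenker, D.~Stanford and Z.~Yang, Replica wormholes and the black hole interior, arXiv:1911.11977.
\bibitem{bk} H.~Barnum and E.~Knill, Reversing quantum dynamics with near-optimal quantum and classical fidelity, J.\ Math.\ Phys.\ 43, 2097 (2002).
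\bibitem{ng} H.~K.~Ng and P.~Mandayam, A simple approach to approximate quantum error correction based on the transpose channel, arXiv:0909.0931.
\bibitem{mandayam} P.~Mandayam and H.~K.~Ng, Towards a unified framework for approximate quantum error correction, arXiv:1202.5139.
\bibitem{cree} S.~Cree and J.~Sorce, Approximate Petz recovery from the geometry of density operators, arXiv:2108.10893.
\bibitem{eab} D.~Elimelech, V.~V.~Albert and A.~Barg, Universal recovery in approximate quantum error correction, arXiv:2608.28962.
\bibitem{bo} C.~B\'eny and O.~Oreshkov, Approximate simulation of quantum channels, arXiv:1103.0649.
\bibitem{picozzi} D.~Picozzi, Fidelity determines the minimum error of quantum recovery, arXiv:2611.07344.
\bibitem{hw} A.~Harrow and A.~Winter, How many copies are needed for state discrimination?, arXiv:quant-ph/0606131.
\bibitem{laut1} L.~Lautenbacher, F.~de~Melo and N.~K.~Bernardes, Approximating invertible maps by recovery channels: optimality and an application to non-Markovian dynamics, arXiv:2111.02975.
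\bibitem{laut2} L.~Lautenbacher, F.~Ahnefeld, S.~F.~Huelga and M.~B.~Plenio, Iterative Petz protocols for quantum state recovery, arXiv:2611.32995.
\bibitem{kl} E.~Knill and R.~Laflamme, Theory of quantum error-correcting codes, Phys.\ Rev.\ A 55, 900 (1997).
\bibitem{hs} P.~Hartman and G.~Stampacchia, On some non-linear elliptic differential-functional equations, Acta Math.\ 115, 271 (1966).
\bibitem{pp} M.~Pimsner and S.~Popa, Entropy and index for subfactors, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ 19, 57 (1986).
\bibitem{ksw} D.~Kretschmann, D.~Schlingemann and R.~F.~Werner, The information-disturbance tradeoff and the continuity of Stinespring's representation, arXiv:quant-ph/0605009.
\bibitem{hp} P.~Hayden and G.~Penington, Learning the alpha-bits of black holes, arXiv:1807.06041.
\end{thebibliography}

\end{document}
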